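# Epipelagic Langlands parameters of symplectic groups in every residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the Langlands parameter of every Reeder–Yu epipelagic representation of $\mathrm{Sp}_{2n}$ over a local field of positive characteristic, including characteristic 2. The parameter is an iterated local Fourier transform of the discriminant character of a pencil of quadratic forms. For every $p$-adic field, including dyadic fields, we deduce the $L$-packets, the endoscopic lifts, and the dimensions and Swan conductors of the constituents of the parameters.

## 1. Introduction

Let $F$ be a non-archimedean local field with integers $\mathfrak o$, uniformizer $\varpi$, and residue field $k=\mathbb F_q$ of characteristic $p$. Put $G=\mathrm{Sp}_{2n}$. Fix a nontrivial character $\psi$ of $k$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$, with $\ell\neq p$.

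### 1.1. Previous results

Blondel, Henniart and Stevens [BHS] determine the transfer to $\mathrm{GL}_{2n+1}(F)$ of a simple supercuspidal representation of $G(F)$ when $\operatorname{char}F$ is odd. Simple supercuspidals are the case $d=1$ of the epipelagic representations of [RY]. These exist for divisors $d$ of $n$ and have depth $1/m$, where $m=2n/d$. The best results I know are the following.

* **$d=1$.** For $p$-adic $F$, see [AK, O] when $p$ is odd and [HO] when $p=2$. In characteristic 2 the parameter follows from an identity of Kloosterman sheaves due to Xu and Zhu [XZ]; see also [Gao].
* **Any $d$, $F$ $p$-adic, $p$ odd.** Tam [T] determines the endoscopic lifts. Under tameness hypotheses, general groups are treated in [K, CF].
* **Any $d$, $\operatorname{char}F=p$.** Yun [Y] attaches local systems to some epipelagic representations. Fu and Gu [FG] compute their Euler characteristics. Xu and Yi [XY] describe their wild monodromy under hypotheses that include $p\nmid m$. This excludes $p=2$, since $m$ is even.

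We treat all $d$ and all $p$. To my knowledge, every case with $d>1$ and $p=2$ is new, in either characteristic. In positive characteristic, so is every case with $d>1$ and $p\mid m$.

### 1.2. The representations

Write $n=dh$ and $m=2h$, and let $U=k^d$. Write vectors of the standard representation $V=V_1\oplus\dots\oplus V_m$ as $v=(u_1,\dots,u_h,\xi_h,\dots,\xi_1)$. The first $h$ blocks are copies of $U$ and the others are copies of $U^*$. We use the same notation over $\mathfrak o$ and $F$. The symplectic form is
$$\langle v,v'\rangle=\sum_j\big(\xi_j(u_j')-\xi'_j(u_j)\big).$$

Give $V_i$ degree $i-\frac{m+1}2$ and $\varpi$ degree $m$. This defines a point $x$ of the building. Put $P=G(F)_{x,0}$, $P^+=G(F)_{x,1/m}$ and $P^{++}=G(F)_{x,1/m+}$. Then $P/P^+=L(k)$ with $L=\mathrm{GL}_d^h$. Up to conjugacy, these are the points that carry stable functionals, for every $p$ [RY, FR].

The maps $X_v=\langle v,\cdot\rangle v$ span $\mathfrak{sp}_{2n}$. A linear form on $\mathfrak{sp}_{2n}$ is the same thing as a quadratic form $Q$ on $V$, via $X_v\mapsto Q(v)$. Thus a $k$-linear form $\varphi$ on $P^+/P^{++}$ is the reduction of some
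$$Q(v)=(-1)^h\varpi^{-1}Q_0(u_1)+\sum_{j<h}\xi_j(B_ju_{j+1})+Q_1(\xi_h),\tag{1}$$
where $Q_0$ and $Q_1$ are quadratic forms on $U$ and $U^*$.

The form $\varphi$ is *stable* if it has no limit under any nontrivial cocharacter of $L_{\bar k}$. If some $B_j$ has a kernel, scaling a line in that kernel destabilizes $\varphi$. So, up to $L(k)$-conjugacy, **we assume that $\varphi$ is stable and that all $B_j=1$.**

Let $b_0:U\to U^*$ and $b_1:U^*\to U$ be the polar maps of $Q_0$ and $Q_1$. Put
$$T=b_1b_0,\qquad f(s)=\det(s-T),\qquad R_s(u,\xi)=s^{-1}Q_0(u)+\xi(u)+Q_1(\xi).$$
For a closed point $a$ of $\mathbb A^1_k$, let $e_a=\operatorname{ord}_af$. Let $S$ be the set of $a\ne0$ with $e_a>0$.

Let $\omega$ be the *discriminant character* of $R_s$ over $k(s)$, that is, the Galois action on its two families of Lagrangians. For $p=2$ it is given by the Arf invariant.

By Lemma 2.1 below, the stabilizer $A$ of $\varphi$ in $L(k)$ is an elementary abelian 2-group with a canonical basis $(r_a)_{a\in S}$. We have $P/P^{++}=L(k)\ltimes P^+/P^{++}$. The epipelagic representations are
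$$\pi(\varphi,\chi)=\operatorname{c-Ind}_{AP^+}^{G(F)}\ \chi\otimes(\psi\circ\varphi),\qquad \chi:A\to\{\pm1\}.$$
By [RY, §2], they are irreducible and supercuspidal, and the intertwining set of $\psi\circ\varphi$ is $AP^+$. Pairs $(\varphi,\chi)$ that are not $L(k)$-conjugate give inequivalent representations.

### 1.3. Statements

Let $F=k((\varpi))$. Let $\mathscr F$ be Laumon's local Fourier transform $\mathscr F_\psi^{(0,\infty')}$, with source and target both identified with $F$ by their uniformizers. Let $\mathcal L_\psi$ be the Artin–Schreier sheaf, and let $(h)$ denote a Tate twist.

Identify the completion of $k(s)$ at $a$ with $F_a=k(a)((\varpi))$ by $s-a=\varpi$. Let $\omega_a$ be the local component of $\omega$ there. Define
$$\sigma_a=\Big(\mathscr F^{m-1}\operatorname{Ind}_{F_a/F}\big(\mathcal L_\psi(a/\varpi)\otimes\mathscr F\omega_a\big)\Big)(h)\quad(a\in S),$$
$$\sigma_0=\begin{cases}(\mathscr F^m\omega_0)(h)&d\text{ odd},\\ \omega_0&d\text{ even}.\end{cases}$$

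For each closed point $a$, choose an unramified character $\nu_a$ of $W_F$ with $\nu_a(\mathrm{Frob})^{\deg a}=-1$. Put $\sigma_a^\chi=\sigma_a$ if $\chi(r_a)=1$, and $\sigma_a^\chi=\sigma_a\otimes\nu_a$ otherwise.

Write $\sigma(\pi)$ for the Genestier–Lafforgue parameter [GeL] of $\pi$, viewed as a $(2n+1)$-dimensional orthogonal representation of $W_F$.

**Theorem A.** *Let $F=k((\varpi))$, with $p$ arbitrary. For every stable $\varphi$ and every $\chi$,*
$$\sigma(\pi(\varphi,\chi))\simeq\sigma_0\oplus\bigoplus_{a\in S}\sigma_a^\chi .$$
*The summands are irreducible, orthogonal and pairwise inequivalent, and*
$$\dim\sigma_0=me_0+1,\quad \operatorname{Sw}\sigma_0=e_0,\qquad \dim\sigma_a=me_a\deg a,\quad\operatorname{Sw}\sigma_a=e_a\deg a.$$
*If $\pi(\varphi,\chi)$ is generic, its transfer in the sense of [BHS] is parabolically induced from the supercuspidal representations corresponding to these summands.*

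Now let $F^\sharp$ be any $p$-adic field with residue field $k$ and a chosen uniformizer. The Howe–Lemaire–Ganapathy isomorphism of Hecke algebras, recalled in §6, transports representations of depth $<1$ from $F$ to $F^\sharp$.

**Theorem B.** *Let $\pi^\sharp(\varphi,\chi)$ be the epipelagic representation of $G(F^\sharp)$ attached to $(\varphi,\chi)$. Under Arthur's correspondence [Ar]:*

1. *Its lift to $\mathrm{GL}_{2n+1}(F^\sharp)$ is induced from the transports of the supercuspidal representations corresponding to the summands in Theorem A. Its parameter is trivial on $\mathrm{SL}_2$ and has $|S|+1$ constituents, with the dimensions and Swan conductors above.*
2. *Its $L$-packet consists exactly of the $2^{|S|}$ representations $\pi^\sharp(\varphi',\chi)$, where $\varphi'$ runs over the $L(k)$-classes of rational functionals in the $L(\bar k)$-orbit of $\varphi$.*
3. *If the absolute ramification index of $F^\sharp$ is large in terms of $n$, the parameter is given by the formula of Theorem A, through Deligne's isomorphism for close fields.*

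I do not prove (3) for fields of small ramification. Parts (1) and (2) hold for all $F^\sharp$, including $\mathbb Q_2$.

**Examples.**

* For $d=1$ and $p$ odd, we get a ramified quadratic character and an irreducible representation of dimension $2n$ and Swan conductor 1, as in [BHS].
* For $d=1$ and $p=2$, we have $f=s$ and the parameter is irreducible.
* For $d=p=2$, take $Q_0=xy$ and $Q_1=X^2+aXY+Y^2$ in dual coordinates, with $a\in k^\times$. Then $f=(s-a)^2$, and $\omega$ is given by $z^2+z=1/(s-a)$. The parameter is the sum of an unramified character and an irreducible representation of dimension $2n$ and Swan conductor 2.

**Method.** For $\chi=1$ we use the rigid automorphic forms of Heinloth–Ngô–Yun [HNY] and Yun [Y], and we evaluate their Hecke eigenvalues. For the other characters we use reducibility points, following Mœglin and [BHS]. The new local tool is a sign automorphism of Hecke algebras, built from the two families of Lagrangians of a quadratic space.

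Until §6, $F=k((\varpi))$.

## 2. Stable pairs of quadratic forms

A vector is *singular* for a quadratic form if it lies in the polar radical and the form vanishes on it. Over $\bar k$, the singular vectors form a subspace of the polar radical. It has codimension at most one, and codimension zero if $p$ is odd.

**Lemma 2.1.**

1. *$Q_0$ and $Q_1$ have no nonzero singular vectors.*
2. *If $a\in\bar k^\times$ is a root of $f$, the singular vectors of $R_a$ form a line. A generator $(u_a,\xi_a)$ satisfies $Q_0(u_a)\ne0$.*
3. *$\omega$ is unramified outside $S\cup\{0\}$ and trivial at $\infty$. For $a\in S$, the character $\omega_a$ has conductor exponent $e_a$. If $d$ is odd, $\omega_0$ is ramified. If $d$ is even, $\omega_0$ is the unramified discriminant character of $Q_0\perp Q_1$.*
4. *The stabilizer of $\varphi$ in $L(\bar k)$ is an elementary abelian 2-group. A basis is given by the $Q_0$-reflections in the vectors $u_a$.*

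For $a\in S$, the element $r_a$ is the product of the reflections attached to the geometric points above $a$.

*Proof.* Embed $\mathrm{GL}(U)$ diagonally in $L$. It is the stabilizer of the $B_j$.

(1) Suppose $u\neq0$ is singular for $Q_0$. A cocharacter that scales $u$ and fixes a complement fixes $Q_0$. It acts on $Q_1\in\operatorname{Sym}^2U$ with nonnegative weights. This contradicts stability. The case of $Q_1$ is symmetric.

(2) The polar radical of $R_a$ is defined by $\xi=-a^{-1}b_0u$ and $u=-b_1\xi$. It is therefore isomorphic to $\ker(T-a)$. For $p=2$ it has even dimension, so nonzero singular vectors exist for every $p$.

A singular vector satisfies $Q_1(\xi)=a^{-1}Q_0(u)$ and $\xi(u)=-2Q_1(\xi)$. Suppose a nonzero one has $Q_0(u)=0$. Split the flag $\bar ku\subset\ker\xi\subset U_{\bar k}$ by a cocharacter with weights $1,0,-1$. Then both $Q_0$ and $Q_1$ have only nonnegative weights, a contradiction. So $Q_0(u)$ is anisotropic on the space of singular vectors, which must be a line.

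(3) The polar form of $R_s$ has determinant $\pm s^{-d}f(s)$, and $R_\infty$ is hyperbolic. This gives the first sentence.

Over $\bar k[[s-a]]$, split off $d-1$ hyperbolic planes, as (2) allows. What remains is $\alpha X^2+\beta XY+\gamma Y^2$, with $\alpha$ a unit and $\beta,\gamma$ nonunits. Moreover $\gamma'(a)=-a^{-2}Q_0(u_a)\neq0$. So the discriminant extension is defined by the Eisenstein polynomial $Z^2+\beta Z+\alpha\gamma$. Its discriminant $\beta^2-4\alpha\gamma$ has order $e_a$, which is therefore the conductor exponent.

If $d$ is even, $Q_0$ and $Q_1$ are nondegenerate by (1). Completing the square gives
$$R_s\simeq Q_1\perp s^{-1}(Q_0-sQ_1\circ b_1^{-1}),$$
which determines $\omega_0$.

Suppose $d$ is odd and $\omega_0$ is unramified. Then $R_s$ is hyperbolic over the $C_1$ field $\bar k((s))$. A Lagrangian specializes at $s=0$ to a $d$-dimensional subspace of $U\oplus U^*$. The form $Q_0$ vanishes on its projection to $U$, and $Q_1$ vanishes on its intersection with $U^*$. By (1), both have dimension at most $(d-1)/2$, a contradiction.

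(4) The reflection in $u_a$ acts on $U^*$ as the $Q_1$-reflection in $\xi_a$, so it fixes $\varphi$.

Conversely, let $g$ fix $Q_0$ and $Q_1$, and put $W=(g-1)U$. For any $g$-invariant quadratic form $R$ with polar form $b$,
$$R((g-1)w)=-b(w,(g-1)w).\tag{2}$$
So a vector that lies both in the image of $g-1$ and in the polar radical is singular. Applied to $Q_0$ and $Q_1$, this shows that $T$ is injective on $W$. Applied to $R_a$, it shows that $W\cap\ker(T-a)\subset\bar ku_a$.

Suppose $u_a=(T-a)(g-1)w$. Since $T$ is self-adjoint for $b_0$, formula (2) gives $Q_0(u_a)=-b_0(w,(T-a)u_a)=0$, which is false. Hence $W$ is spanned by some of the $u_a$.

So $g$ is trivial on the generalized kernel of $T$. On the generalized $a$-eigenspace, where $Q_0$ is nondegenerate, $g$ is the identity or the reflection in $u_a$. ∎

The primary decomposition of $T$ splits $(U,Q_0,Q_1)$ orthogonally. For $a\in S$, the $a$-primary summand gives a stable functional $\varphi_a$ for a symplectic group with the same $m$. Its discriminant character differs from $\omega$ by a character unramified at $a$. Therefore $\sigma_a(\varphi)$ is an unramified twist of $\sigma_a(\varphi_a)$.

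## 3. The case $\chi=1$

Put $t=1/\varpi$, so that $F$ is the completion of $k(t)$ at $\infty$.

### 3.1. A sheaf on $\mathbb G_m$

For a sheaf $\mathcal G$ on the $s$-line, put $\mathrm{FT}(\mathcal G)=R^1\mathrm{pr}_{t!}(\mathcal G\otimes\mathcal L_\psi(st))|_{\mathbb G_m}$. We use the following results of Laumon [Lau, §§1.3, 2.3–2.5].

* Let $\mathcal G$ be lisse off a finite set $Z$, zero on $Z$, and tame at $\infty$. Then $\mathrm{FT}(\mathcal G)$ is lisse, it is tame at $0$, and the other direct images vanish on $\mathbb G_m$. Its local monodromy at $\infty$ is $\bigoplus_{a\in Z}\operatorname{Ind}_{F_a/F}(\mathcal L_\psi(at)\otimes\mathscr F\mathcal G_{(a)})$, where $\mathcal G_{(a)}$ is the local monodromy at $a$.
* On nonconstant middle extensions tame at $\infty$, the functor $\mathrm{FT}$ preserves geometric irreducibility. It preserves purity and raises the weight by one.
* Over $k$ and over $\bar k$, the functor $\mathscr F$ is an equivalence onto the representations with slopes $<1$. It fixes unramified characters and preserves Swan conductors, and $\dim\mathscr F\rho=\dim\rho+\operatorname{Sw}\rho$.

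Let $\mathcal K_0$ be $\omega$, extended by zero across $S\cup\{0\}$. Put $\mathcal K_1=\mathrm{FT}(\mathcal K_0)$ and $\mathcal K_{i+1}=\mathrm{FT}(j_!\,\mathrm{inv}^*\mathcal K_i)$ for $i\ge1$, where $j:\mathbb G_m\to\mathbb A^1$.

Suppose $d$ is odd. Then $\mathcal K_0$ is a middle extension by Lemma 2.1. By induction, each $\mathcal K_i$ with $i\geq1$ is geometrically irreducible, pure of weight $i$, and without inertia invariants at $\infty$. Put $\mathcal K=\mathcal K_m(h)$.

Suppose $d$ is even. Comparing $\mathcal K_0$ with its middle extension gives exact sequences $0\to\omega_0\to\mathcal K_i\to\mathcal K_i^\circ\to0$. Here $\omega_0$ is geometrically constant, and $\mathcal K_i^\circ$ has the three properties just listed. Put $\mathcal K=\mathcal K_m^\circ(h)\oplus\omega_0$.

In both cases $\mathcal K$ is pure of weight zero and
$$\mathcal K|_{W_F}=\sigma_0\oplus\bigoplus_{a\in S}\sigma_a.\tag{3}$$
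The summands are irreducible because $\mathscr F$ is an equivalence. They are unitary by purity [De, 1.8.4].

For $a\in S$, Lemma 2.1(3) gives the stated dimension and Swan conductor of $\sigma_a$, so its slope is $1/m$. Its restriction to inertia is a sum of $\deg a$ inequivalent irreducible representations. Hence $\sigma_a\otimes\nu\simeq\sigma_a$, for unramified $\nu$, exactly when $\nu^{\deg a}=1$. Distinct summands of (3) have no common constituent on inertia.

Writing sheaves for their trace functions, we have for $y\in k^\times$
$$\mathcal K(y)=q^{-h}\sum_{z\in(k^\times)^m}\psi\Big(\sum z_i\Big)\,\mathcal K_0\Big(\frac{z_1\cdots z_m}{y}\Big)+\begin{cases}0&d\text{ odd},\\(1-q^{-h})\,\omega_0(\mathrm{Frob})&d\text{ even}.\end{cases}\tag{4}$$

### 3.2. The automorphic form

The construction is that of [HNY, Y]. We prove what we need, for every $p$.

Let $P_0\subset G(k[[t]])$ be the parahoric subgroup of matrices that are block upper triangular modulo $t$. Put $J=P_0\times\prod_{v\ne0,\infty}G(\mathfrak o_v)\times P^+$ and $\Gamma=G(k[t])\cap P_0$. The set
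$$G(k(t))\backslash G(\mathbb A)/J=\Gamma\backslash G(F)/P^+$$
classifies symplectic bundles on $\mathbb P^1$ with level structure. The trivial bundle corresponds to the big cell $\Gamma\times P^+$. It has no automorphisms, and triviality is an open condition in families.

**Lemma 3.1.** *Over $k$ or $\bar k$, every nontrivial bundle has a group $\mathbb G_a$ of automorphisms on which $\varphi$ is a nonzero linear function.*

*Proof.* By the Birkhoff decomposition, the bundle is represented by $wl$, where $l\in L$ and $w$ is an element of the affine Weyl group with $w^{-1}x\neq x$. Its automorphism group contains $l^{-1}U_\alpha l$ for each affine root $\alpha$ with $\alpha(x)=1/m$ and $\alpha(w^{-1}x)\le0$.

Suppose $\varphi$ vanishes on all these groups. Affine roots take values in $\frac1m\mathbb Z$ at $w^{-1}x$. So every $\alpha$ in the support of $l\varphi$ satisfies $\alpha(w^{-1}x)\ge\alpha(x)$. Then a multiple of $w^{-1}x-x$ destabilizes $l\varphi$. ∎

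The $(J,\psi\circ\varphi)$-equivariant automorphic functions therefore form a line. It is spanned by a Hecke eigenfunction supported on the trivial bundle.

The constant matrices in $A$ lie in the level group at every finite place. So $A\subset G(F)$ fixes this function, which therefore generates $\pi(\varphi,1)$ under $G(F)$. In particular the function is cuspidal.

V. Lafforgue [Laf] attaches to it a semisimple local system $\Sigma$ of rank $2n+1$ on $\mathbb G_m$. By local–global compatibility [GeL], $\sigma(\pi(\varphi,1))$ is the semisimplification of $\Sigma|_{W_F}$.

For a reduced effective divisor $D$ on $\mathbb G_m$, let $\mathcal X_D$ be the variety of $\gamma\in G(\bar k(t))$ such that:

* $\gamma$ lies in the level group at every place outside $D$;
* at each point of $D$, $\gamma$ has at most a simple pole, with residue of rank at most one.

Locally, the second condition defines $G(\mathfrak o_v)\cup G(\mathfrak o_v)\operatorname{diag}(\varpi_v,1,\dots,1,\varpi_v^{-1})G(\mathfrak o_v)$. The characteristic function of this set has Satake transform $q_v^n\operatorname{tr}_{\rm Std}$. So, for a closed point $D$,
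$$q^{n\deg D}\operatorname{tr}\Sigma(\mathrm{Frob}_D)=\sum_{\gamma\in\mathcal X_D(k)}\psi(-\varphi(\gamma)).\tag{5}$$
Below, $H_c^*(\mathcal X_D)$ has coefficients $\mathcal L_\psi(-\varphi)$.

### 3.3. Points of degree one

**Lemma 3.2.** *For $y\in\bar k^\times$, $H^i_c(\mathcal X_y)=0$ unless $i=2n$. The sheaf $\mathcal E:y\mapsto H_c^{2n}(\mathcal X_y)(n)$ has the same trace function as $\mathcal K$ over every finite extension of $k$.*

*Proof.* Everything commutes with extension of $k$, so assume $y\in k^\times$.

*The variety.* An element of $\mathcal X_y$ has the form $\gamma=\gamma(\infty)\big(1+\frac{y}{y-t}X\big)$, with $X=cX_v$ and $\gamma(\infty)$ block lower unipotent. The condition at $0$ says that $\gamma(\infty)^{-1}$ is the lower factor in the block LU decomposition of $1+X$.

Put $\Delta_j=\Delta_{m-j}=1+c\sum_{i\le j}\xi_i(u_i)$ for $0\le j\le h$. By Gaussian elimination, the decomposition exists exactly when all $\Delta_j\ne0$. The lower factor then has blocks $X_{ij}/\Delta_j$ for $i>j$. Hence (compare [Y])
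$$-\varphi(\gamma)=c\Big((-1)^hy\,Q_0(u_1)+\sum_{j<h}\frac{\xi_j(u_{j+1})}{\Delta_j}+\frac{Q_1(\xi_h)}{\Delta_h}\Big).$$

*The sum.* Each rational $X$ comes from $q-1$ pairs $(c,v)$ with $c\neq0$. Treat the $\Delta_j$ as free variables. Impose $\Delta_j-\Delta_{j-1}=c\,\xi_j(u_j)$ by averaging additive characters over multipliers $\lambda_j\in k$.

For $j<h$, summing over $\xi_j$ forces $u_{j+1}=-\lambda_j\Delta_ju_j$. With $Z=\{(\Delta,\lambda)\}=\mathbb G_m^h\times\mathbb A^h$, we get
$$q^{-n}\sum_{\gamma}\psi(-\varphi(\gamma))=q^{-h}\sum_{Z(k)}\psi\Big(\sum_j\lambda_j(\Delta_{j-1}-\Delta_j)\Big)\,g(R),\tag{6}$$
where
$$R(u,\xi)=(-1)^hy\,Q_0(u)\pm\lambda_1\cdots\lambda_h\Delta_1\cdots\Delta_{h-1}\,\xi(u)+Q_1(\xi)/\Delta_h,$$
$$g(R)=\frac{1}{q^{d}(q-1)}\sum_{c\neq0}\sum_{u,\xi}\psi(cR(u,\xi)).$$
If $R$ is nondegenerate, $g(R)$ is $1$ or $-1$ according as $R$ is split or not. If the singular vectors of $R$ form a line, $g(R)=0$. By Lemma 2.1, no other case occurs.

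Let $Z^\circ\subset Z$ be the torus where all $\lambda_j\ne0$. It has coordinates $z_{2j-1}=\lambda_j\Delta_{j-1}$ and $z_{2j}=-\lambda_j\Delta_j$. Rescaling $u$ shows that $\Delta_hR\simeq R_s$ with $s=z_1\cdots z_m/y$. So $Z^\circ$ contributes the first term of (4).

On $Z\smallsetminus Z^\circ$ we have $g(R)=\eta(y\Delta_h)$, where $\eta$ is:

* the constant $\omega_0(\mathrm{Frob})$, if $d$ is even;
* plus or minus the Legendre symbol, if $dp$ is odd;
* zero, if $d$ is odd and $p=2$.

Sum this expression over all of $Z$ and subtract its sum over $Z^\circ$. The contribution of $Z\smallsetminus Z^\circ$ is thus
$$\eta(y)-q^{-h}\sum_z\psi\Big(\sum z_i\Big)\,\eta\Big(y\prod_j\frac{-z_{2j}}{z_{2j-1}}\Big).$$
For constant $\eta$ this is $(1-q^{-h})\eta$. For the Legendre symbol, each pair of Gauss sums contributes $q$, so it is zero. Hence (6) equals (4).

*Vanishing.* Take $c=1$ and let $Y=\{v:\prod\Delta_j\neq0\}$. The finite map $v\mapsto X_v$ identifies $\mathcal X_y$ with $Y/\{\pm1\}$, up to universal homeomorphism. Since $Y$ is smooth and affine of dimension $2n$, we get $H_c^i(\mathcal X_y)=0$ for $i<2n$.

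For $i>2n$, perform the steps leading to (6) on sheaves. A nondegenerate quadratic form in $2n$ variables has one-dimensional Gauss cohomology in degree $2n$, with monodromy the discriminant character. The degenerate forms that occur here contribute nothing: for $p=2$ their cohomology is zero, and for odd $p$ the element $-1$ acts on it by $-1$. Geometrically, therefore,
$$H_c^{2n+i}(\mathcal X_y)=H_c^{m+i}\Big(Z,\ \mathcal G\otimes\mathcal L_\psi\big(\textstyle\sum\lambda_j(\Delta_{j-1}-\Delta_j)\big)\Big),$$
where $\mathcal G$ is the discriminant sheaf of $R$, extended by zero.

On $Z^\circ$ this cohomology is a stalk of $\mathcal K_m$, placed in degree $m$. On the complement, $\mathcal G$ is the restriction of a constant, Kummer or zero sheaf in the variable $\Delta_h$. With that sheaf in place of $\mathcal G$, the cohomology of $Z$ lies in degree $m$, by integrating over $\lambda$. So does that of $Z^\circ$, which is a product of $m$ Gauss sums. Hence the complement has no cohomology above degree $m$. ∎

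### 3.4. Points of higher degree

**Lemma 3.3.** *Over the space of $r$ distinct ordered points of $\mathbb G_m$, the complex $R\Gamma_c(\mathcal X_{y_1+\dots+y_r})[2nr](nr)$ is isomorphic to $\mathcal E^{\boxtimes r}$.*

*Proof.* Write $D=D'+y$. An element $\gamma\in\mathcal X_D$ defines a modification of the trivial bundle at $D'$ alone. The modified bundle is trivial exactly when $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in\mathcal X_{D'}$ and $\gamma_2\in\mathcal X_y$. Triviality is open and trivializations are unique. So multiplication is an open immersion $\mathcal X_{D'}\times\mathcal X_y\to\mathcal X_D$, also in families, and $\varphi$ is additive on it.

Map the complement to the space of modifications at $D'$. The automorphism group of the modified bundle acts on each fibre by left multiplication. By Lemma 3.1, some $\mathbb G_a$ translates $\varphi$ nontrivially, so the fibre has no cohomology. The open immersion thus induces an isomorphism on cohomology. Conclude by induction and the Künneth formula. ∎

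**Proposition 3.4.** $\Sigma\simeq\mathcal K$.

*Proof.* Let $\mathcal K^{(i)}$ be the one or two summands of $\mathcal K$. They are geometrically irreducible and have distinct ranks. On a dense open subset of $\mathbb G_m$, the sheaf $\mathcal E$ is lisse with semisimplification $\mathcal K$. We work over this subset.

By Lemma 3.3, $\mathcal E^{\boxtimes r}$ descends to the space of reduced divisors of degree $r$. Its constituents $\mathcal K^{(i_1)}\boxtimes\dots\boxtimes\mathcal K^{(i_r)}$ are irreducible and pairwise nonisomorphic.

Frobenius at a closed point $D$ of degree $r$ permutes them through an $r$-cycle. So only the constituents $(\mathcal K^{(i)})^{\boxtimes r}$ contribute to its trace. By Schur's lemma, the descent datum on each of these is the standard one, up to a character of $S_r$. Therefore (5) gives
$$\operatorname{tr}\Sigma(\mathrm{Frob}_D)=\sum_i\varepsilon_{i,r}\operatorname{tr}\mathcal K^{(i)}(\mathrm{Frob}_D),$$
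where $\varepsilon_{i,r}=\pm1$, and $\varepsilon_{i,r}=1$ for odd $r$.

Let $\nu=(-1)^{\deg}$. Chebotarev's theorem, applied to elements of odd degree, gives $\Sigma\oplus\mathcal K\nu\simeq\mathcal K\oplus\Sigma\nu$. The sheaves $\mathcal K$ and $\mathcal K\nu$ have no common constituent, so $\mathcal K\subset\Sigma$.

Now let Frobenius elements tend to the identity, along a subsequence on which the signs are constant. We get $\operatorname{rank}\Sigma=\sum\pm\operatorname{rank}\mathcal K^{(i)}\le\operatorname{rank}\mathcal K$. ∎

By (3), this proves the formula of Theorem A for $\chi=1$. Comparing ranks gives $\operatorname{Sw}\omega_0=e_0$, and hence the stated invariants of $\sigma_0$. In particular, $\sigma_0$ has slope $<1/m$.

## 4. Changing the character

### 4.1. Reducibility points

Let $\pi$ be a supercuspidal representation of $G(F)$. Let $\mathcal R(\pi)$ be the set of unitary supercuspidal representations $\tau$ of general linear groups for which $\tau|\det|\rtimes\pi$ is reducible. By Harish-Chandra, Silberger and Casselman [Si, Ca], the following are equivalent over any non-archimedean local field:

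* $\tau\in\mathcal R(\pi)$;
* the Plancherel measure $\mu(s,\tau\otimes\pi)$ has a pole at $s=1$;
* $\tau|\det|\otimes\pi$ occurs in the normalized Jacquet module of a square-integrable irreducible representation $\delta$.

When they hold, $\tau$ is self-dual and $\tau|\det|\otimes\pi$ is that entire Jacquet module.

Let $\rho$ be the parameter of $\tau$. By [GaL, §6] and [GeL], $\mu(s,\tau\otimes\pi)$ is a nonzero constant times
$$\gamma(s,\rho\otimes\sigma(\pi))\,\gamma(-s,\rho^\vee\otimes\sigma(\pi))\,\gamma(2s,\Lambda^2\rho)\,\gamma(-2s,\Lambda^2\rho^\vee).\tag{7}$$
This is proved by globalizing with principal series constituents at all other places. It requires neither genericity nor a condition on $p$.

Let $\tau_0$ and $\tau_a$ correspond to $\sigma_0$ and $\sigma_a$. Since (3) is unitary, (7) gives
$$\mathcal R(\pi(\varphi,1))=\{\tau_0\}\cup\{\tau_a:a\in S\}.\tag{8}$$

### 4.2. Oriented strata

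Let $G'=\mathrm{Sp}(V')$ be any symplectic group over $F$, with Hecke algebra $\mathcal H$. Fix a closed point $c$ of $\mathbb G_m$ and a point $\bar c\in\bar k^\times$ above it.

A point $y$ of the building is a self-dual lattice function $(\Lambda_r)_{r\in\mathbb R}$, normalized by $\varpi\Lambda_r=\Lambda_{r+m}$. Put $K_y=G'_{y,1/m}$ and $K_y^+=G'_{y,1/m+}$. Let $\mathfrak k_y\supset\mathfrak k_y^+$ be the corresponding lattices in the Lie algebra.

A *stratum* is a pair $\mathfrak s=(y,\theta)$, where $\theta$ is a $k$-linear form on $K_y/K_y^+=\mathfrak k_y/\mathfrak k_y^+$. Let $e_{\mathfrak s}\in\mathcal H$ be the idempotent of $\psi\circ\theta$. A *lift* of $\mathfrak s$ is a quadratic form $Q$ on $V'$ that maps $\mathfrak k_y$ into $\mathfrak o$ and reduces to $\theta$.

If the characters of two strata agree on $K_y\cap K_{y'}$, the strata have a common lift. Indeed, restricting to the affine root groups of a common apartment shows that $\theta=\theta'$ on $\mathfrak k_y\cap\mathfrak k_{y'}$. The resulting map $\mathfrak k_y+\mathfrak k_{y'}\to k$ then lifts to $\mathfrak o$.

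Write the polar form of a lift $Q$ as $\langle\beta v,v'\rangle$. Then $\beta\Lambda_r\subset\Lambda_{r-1}$, and $\mathsf T=\varpi\beta^m$ is self-adjoint and preserves each $\Lambda_r$. The action of $\mathsf T$ on $\operatorname{gr}^r=\Lambda_r/\Lambda_{r+}$ depends only on $\mathfrak s$. So does the quadratic form $Q\bmod\varpi$ on $\operatorname{gr}^{1/2}$.

Let $\mathsf M(\mathfrak s)$ be the generalized $\bar c$-eigenspace of $\mathsf T$ in $\operatorname{gr}^{1/2}\otimes\bar k$. It is a nondegenerate quadratic space. Add a fixed nondegenerate space $\mathsf N$ of dimension 1 or 2, so that the total dimension is even. An *orientation* of $\mathfrak s$ is one of the two families of Lagrangians of $\mathsf M(\mathfrak s)\oplus\mathsf N$.

**Lemma 4.1.** *There is a $G'$-invariant sign $\operatorname{sgn}(\mathfrak s,\mathfrak s')$, defined on pairs of oriented strata that have a common lift. It changes when either orientation changes. If three strata have a common lift, then*
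$$\operatorname{sgn}(\mathfrak s,\mathfrak s')\operatorname{sgn}(\mathfrak s',\mathfrak s'')=\operatorname{sgn}(\mathfrak s,\mathfrak s'').$$

*Proof.* Extend scalars to $\bar k((\varpi))$ and choose a common lift $Q$. Let $V'_{\bar c}$ be the summand of $V'$ on which $\mathsf T-\bar c$ is topologically nilpotent. Its projector is an integral polynomial in $\mathsf T$, so it preserves all the lattices involved.

Give $V'_{\bar c}$ the $\bar k$-valued quadratic form equal to the constant coefficient of $Q$. This form vanishes on $E=\Lambda_{1/2+}\cap V'_{\bar c}$. On this summand $\beta$ maps $\Lambda_r$ onto $\Lambda_{r-1}$. Hence $E^\perp=\Lambda_{1/2}\cap V'_{\bar c}$ and $E^\perp/E=\mathsf M(\mathfrak s)$.

Let $E_0$ be the intersection of the lattices $E$ of the two or three strata. Each $\mathsf M$ is an isotropic reduction of the finite-dimensional nondegenerate space $E_0^\perp/E_0$. In particular, the strata use the same $\mathsf N$.

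Choose Lagrangians $l,l'$ in the given orientations, and let $\tilde l,\tilde l'\subset V'_{\bar c}\oplus\mathsf N$ be their preimages. Put
$$\operatorname{sgn}(\mathfrak s,\mathfrak s')=(-1)^{\dim\tilde l/(\tilde l\cap\tilde l')}.$$
This equals $1$ exactly when $\tilde l$ and $\tilde l'$ lie in the same family in $E_0^\perp/E_0\oplus\mathsf N$. All the assertions follow once the sign is shown to be independent of $Q$.

Let $C$ be the image of $(E^\perp\cap E'^\perp)\oplus\mathsf N$ in $(\mathsf M(\mathfrak s)\oplus\mathsf N)\times(\mathsf M(\mathfrak s')\oplus\mathsf N)$. Then
$$\dim\tilde l/(\tilde l\cap\tilde l')=\dim E/(E\cap E')+\dim l-\dim\big(C\cap(l\times l')\big).$$
The first term is the multiplicity of $\bar c$ for $\mathsf T$ on $\Lambda_{1/2+}/(\Lambda_{1/2+}\cap\Lambda'_{1/2+})$. It can be computed on the $\Lambda$-graded pieces, so it does not depend on $Q$.

Apart from the diagonal copy of $\mathsf N$, the space $C$ is the $\bar c$-part of the image of $\Lambda_{1/2}\cap\Lambda'_{1/2}$ in $\operatorname{gr}^{1/2}\times\operatorname{gr}'^{1/2}$. This does not depend on $Q$ either. ∎

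Let $\mathfrak s,\mathfrak s'$ be oriented strata and let $\phi\in e_{\mathfrak s}\mathcal He_{\mathfrak s'}$. If $\phi(g)\ne0$, then $\mathfrak s$ and $g\mathfrak s'$ have a common lift. So we may define
$$\alpha_{\mathfrak s,\mathfrak s'}(\phi)(g)=\operatorname{sgn}(\mathfrak s,g\mathfrak s')\,\phi(g).$$
The group $G'_{y,0+}$ fixes every oriented stratum at $y$. Hence $\alpha_{\mathfrak s,\mathfrak s'}$ preserves $e_{\mathfrak s}\mathcal He_{\mathfrak s'}$.

**Proposition 4.2.** *For $\phi\in e_{\mathfrak s}\mathcal He_{\mathfrak s'}$ and $\phi'\in e_{\mathfrak s'}\mathcal He_{\mathfrak s''}$,*
$$\alpha_{\mathfrak s,\mathfrak s''}(\phi*\phi')=\alpha_{\mathfrak s,\mathfrak s'}(\phi)*\alpha_{\mathfrak s',\mathfrak s''}(\phi').$$

*Proof.* Call $\phi'$ *good* if the identity holds for all $\mathfrak s$ and $\phi$. This does not depend on the orientations. Linear combinations and composable products of good elements are good. So are right translates, if $\mathfrak s''$ is translated accordingly. It therefore suffices to show that each $e_{\mathfrak s'}e_{\mathfrak s''}$ is good.

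We use the convexity of Moy–Prasad idempotents, as in [MS]. Let $e_y^+=\sum_\theta e_{(y,\theta)}$ be the idempotent of $K_y^+$. For $y\in[y',y'']$, the Iwahori factorization gives $K_y^+=(K_y^+\cap K_{y'}^+)(K_y^+\cap K_{y''}^+)$. Hence $e^+_{y'}e^+_{y''}=e^+_{y'}e^+_ye^+_{y''}$.

The groups $K_y$ and $K_y^+$ jump at only finitely many points of the segment. So we can subdivide it in such a way that any two consecutive points, called $y$ and $z$ in a suitable order, satisfy
$$K_y^+\subset K_z^+\subset K_z\subset K_y\subset G'_{z,0+}.$$
Insert the idempotents of the subdivision points and expand. We are reduced to a stratum $\mathfrak b$ at $y$ and a stratum $\mathfrak a$ at $z$ whose idempotents have nonzero product.

In that case $e_{\mathfrak a}e_{\mathfrak b}=e_{\mathfrak b}e_{\mathfrak a}=e_{\mathfrak b}$, and every lift of $\mathfrak b$ is a lift of $\mathfrak a$. Orient them so that $\operatorname{sgn}(\mathfrak a,\mathfrak b)=1$. Then:

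* By Lemma 4.1 applied to $(\mathfrak s,g\mathfrak a,g\mathfrak b)$, we have $\alpha_{\mathfrak s,\mathfrak a}=\alpha_{\mathfrak s,\mathfrak b}$ on $e_{\mathfrak s}\mathcal He_{\mathfrak b}$.
* The group $K_y$ fixes both oriented strata. So $\alpha_{\mathfrak s,\mathfrak a}$ commutes with right convolution by $e_{\mathfrak b}$, and $\alpha_{\mathfrak a,\mathfrak b}(e_{\mathfrak b})=\alpha_{\mathfrak b,\mathfrak a}(e_{\mathfrak b})=e_{\mathfrak b}$.

Together these say that $e_{\mathfrak b}$ is good, both in $e_{\mathfrak b}\mathcal He_{\mathfrak a}$ and in $e_{\mathfrak a}\mathcal He_{\mathfrak b}$. ∎

In particular, multiplication by $\iota(g)=\operatorname{sgn}(\mathfrak s,g\mathfrak s)$ is an algebra automorphism of $e_{\mathfrak s}\mathcal He_{\mathfrak s}$.

### 4.3. Twisting reducibility points

Let $\tau$ be a supercuspidal representation of $\mathrm{GL}(W)$ of depth $1/m$. By [BK], it contains a character $1+X\mapsto\psi(\operatorname{tr}\beta_WX)$ of a Moy–Prasad group of depth $1/m$, with $\beta_W$ minimal.

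Modulo $\varpi$, the characteristic polynomial of $\varpi\beta_W^m$ is a power of an irreducible polynomial. This defines a closed point $c(\tau)$ of $\mathbb G_m$, and $m\deg c(\tau)$ divides $\dim W$. If $\tau$ has depth $<1/m$, take $\beta_W=0$ and $c(\tau)=0$.

Let $\chi_c$ be the character of $A$ with $\chi_c(r_a)=-1$ exactly when $a=c$. It is trivial if $c\notin S$. Put $\tau^c=\tau\otimes(\nu_c\circ\det)$ if $c=c(\tau)$, and $\tau^c=\tau$ otherwise.

**Proposition 4.3.** *If $\tau\in\mathcal R(\pi(\varphi,\chi))$ has depth at most $1/m$, then $\tau^c\in\mathcal R(\pi(\varphi,\chi\chi_c))$.*

*Proof.* Take $V'=W\oplus V\oplus W^*$, with parabolic subgroup $MN$, where $M=\mathrm{GL}(W)\times G(F)$. Define $\mathfrak s$ by the direct sum of the lattice functions and by the form $Q\perp\langle\beta_Ww,w^*\rangle$. Here $Q$ is as in (1), and the pairing of $W$ with $W^*$ is signed so as to give the character of $\tau$ above.

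The character of $\mathfrak s$ is trivial on the two unipotent factors of the Iwahori decomposition. On the Levi factor it is the product of the given characters.

*The sign on $M$.* Let $(Y,g)\in M$ intertwine that product. Then $g\in AP^+$. We claim that
$$\iota(Y,g)=\chi_c(g)\cdot\begin{cases}\nu_c(\det Y)&c=c(\tau),\\1&\text{otherwise}.\end{cases}\tag{9}$$
Since $Y$ intertwines, we may change $\beta_W$ within its coset so that the form above is a common lift of $\mathfrak s$ and $(Y,g)\mathfrak s$. The sign is then a product of contributions from $V$ and from $W\oplus W^*$.

On $V$, formula (1) shows that $\operatorname{gr}^{1/2}=(U^*,Q_1)$ and that $\mathsf T=b_0b_1$ there. So $r_a$ acts on the $\bar c$-part by a reflection if $a=c$, and trivially otherwise. Reflections exchange the two families of Lagrangians. This gives the factor $\chi_c(g)$.

The $\bar c$-part of $W\oplus W^*$ is zero unless $c=c(\tau)$. In that case put $H=\Lambda_{1/2}\cap W_{\bar c}$ and $H'=Y(\Lambda_{1/2}\cap W)\cap W_{\bar c}$. We compare the Lagrangians $H\oplus H^\perp$ and $H'\oplus H'^\perp$, with annihilators taken in $W^*_{\bar c}$. The exponent of $-1$ is
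$$\dim H/(H\cap H')+\dim H'/(H\cap H').$$
It has the parity of the relative index of $H$ and $H'$. These indices are equal for all conjugates of $\bar c$, and their sum is $\operatorname{ord}\det Y$. So each equals $\operatorname{ord}(\det Y)/\deg c$. This proves (9).

*Twisting a discrete series.* Let $\delta$ be square-integrable with $\delta_N=\tau|\det|\otimes\pi(\varphi,\chi)$. By Jacquet's lemma, $e_{\mathfrak s}\delta$ surjects onto the corresponding nonzero eigenspace of $\delta_N$. The same holds for $\delta^\vee$ and the opposite parabolic subgroup. So we can choose a matrix coefficient $\Phi$ of $e_{\mathfrak s}\delta$ whose associated coefficient $\Phi_M$ of $\delta_N$ is nonzero.

By Proposition 4.2, twisting the simple module $e_{\mathfrak s}\delta$ gives an irreducible representation $\delta'$ with matrix coefficient $\Phi'=\iota\Phi$. Hence $\delta'$ is square-integrable.

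Let $z=(\varpi\cdot1_W,1)\in M$. For $g\in M$ and $j\gg0$, Casselman's formula [Ca, §4] says that $\Phi(gz^j)$ is $\Phi_M(gz^j)$ times the square root of the modulus character. The same holds for $\Phi'$. So $\Phi'_M(gz^j)=(\iota\Phi_M)(gz^j)$ for $j\gg0$. Both sides are exponential polynomials in $j$, so $\Phi'_M=\iota\Phi_M$.

By (9), $\iota\Phi_M$ is a nonzero matrix coefficient of $\tau^c|\det|\otimes\pi(\varphi,\chi\chi_c)$. This representation therefore occurs in $\delta'_N$, and §4.1 applies. ∎

## 5. End of the proof of Theorem A

The Langlands correspondence for general linear groups matches depth with slope. So $\tau_a$ has depth $1/m$ for $a\in S$, and $c(\tau_0)=0$.

**Lemma 5.1.** *For $a\in S$, we have $c(\tau_a)=a$.*

*Proof.* Unramified twists do not change $c(\tau)$, so we may assume $\varphi=\varphi_a$.

Call two irreducible representations $\rho,\rho'$ of $W_F$ of slope $1/m$ *linked* if $\operatorname{Sw}(\rho\otimes\rho'^\vee)<\frac1m\dim\rho\dim\rho'$. By the conductor formula [BHK, Theorem 6.5], this holds exactly when the corresponding supercuspidal representations have the same invariant $c(\cdot)$.

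Let $\mathrm{Kl}(t)=\sum_{z_1\cdots z_m=t}\psi(\sum z_i)$, and let $\mathcal Kl$ be the Kloosterman sheaf, whose trace function is $-\mathrm{Kl}$. For a closed point $c$ of $\mathbb G_m$, put $\kappa_c=\mathscr F^{m-1}\operatorname{Ind}_{F_c/F}\mathcal L_\psi(c/\varpi)$. It is irreducible, of slope $1/m$ and dimension $m\deg c$. Geometrically, it is the sum of the monodromies at $\infty$ of the sheaves $\mathcal Kl(\bar ct)$, for $\bar c$ above $c$.

By Mellin inversion, over any finite field $\mathbb F_q$ containing $s$ and $\bar c$,
$$\sum_{t\ne0}\mathrm{Kl}(st)\overline{\mathrm{Kl}(\bar ct)}=q^m\delta_{s,\bar c}-(1+q+\dots+q^{m-1}).$$
Also $\mathcal K_m(t)=\sum_s\mathcal K_0(s)\mathrm{Kl}(st)$, and $\mathcal K_0$ has Euler characteristic $-d$. These identities hold over all finite extensions, so they determine Euler characteristics. The Grothendieck–Ogg–Shafarevich formula then gives
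$$\operatorname{Sw}_\infty\big(\mathcal Kl(st)\otimes\mathcal Kl(\bar ct)^\vee\big)=m-\delta_{s,\bar c},$$
$$\operatorname{Sw}_\infty\big(\mathcal K_m\otimes\mathcal Kl(\bar ct)^\vee\big)=md+\dim(\mathcal K_0)_{\bar c}.$$
The first formula shows that distinct $\kappa_c$ are not linked. In the second, the tame rank-one summand of $\mathcal K_m|_{W_F}$ contributes $1$. So $\sigma_a$ is linked to $\kappa_a$.

Consider the map sending $c$ to the invariant of the supercuspidal representation attached to $\kappa_c$. It is injective and does not increase degrees. There are finitely many points of each degree, so it preserves degrees. Hence $c=c(\tau_a)$ has degree $\deg a$.

Suppose $c\ne a$. Then $\chi_c=1$, so Proposition 4.3 and (8) give $\sigma_a\otimes\nu_c\simeq\sigma_a$. This is impossible, since $\nu_c^{\deg a}\neq1$. ∎

Now let $\chi$ be arbitrary and put $\pi=\pi(\varphi,\chi)$. Start from (8) and apply Proposition 4.3 once for each $c\in S$ with $\chi(r_c)=-1$. By Lemma 5.1, each $\rho$ among $\sigma_0$ and the $\sigma_a^\chi$ corresponds to an element of $\mathcal R(\pi)$.

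So each such $\rho$ is self-dual, and (7) has a pole at $s=1$. The exterior square factors are regular there, since $\rho$ is unitary. Hence $\sigma(\pi)$ contains $\rho$ or $\rho|\cdot|^2$. In the second case it also contains $\rho|\cdot|^{-2}$, by self-duality.

The representations $\rho$ have no common constituents on inertia, and their dimensions add up to $2n+1$. So the second case never occurs, and $\sigma(\pi)$ is their direct sum. A self-dual constituent of multiplicity one in an orthogonal representation is orthogonal.

Finally, for generic $\pi$, [BHS, Criterion 2.1] says that every element of $\mathcal R(\pi)$ lies in the supercuspidal support of the transfer. Counting dimensions completes the proof. ∎

## 6. Proof of Theorem B

For a split reductive group, let $I$ be the standard Iwahori subgroup. Let $I_1$ be the kernel of reduction modulo $\varpi$ on its group scheme.

The fields $F$ and $F^\sharp$ have the same residue field, so they are 1-close. By [Ga, §3], which extends work of Howe and Lemaire, their Hecke algebras of level $I_1$ are isomorphic.

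The isomorphism comes from a volume-preserving bijection of double cosets $I_1b\dot wb'I_1$. Here $b$ and $b'$ are matched by the identification of the finite groups $I/I_1$, and $\dot w$ is a standard representative of an element of the extended affine Weyl group. This description shows that the bijection is compatible with the one for a standard Levi subgroup.

Irreducible representations with $I_1$-fixed vectors therefore correspond, together with their $I_1$-bi-invariant matrix coefficients. So supercuspidality and square-integrability are preserved.

For $r<1$ and $y$ in the closed alcove, the Moy–Prasad group of depth $r+$ at $y$ lies between $I_1$ and $I$. These groups correspond. So all representations of depth $<1$ are transported, and their depth is preserved. The isomorphism induces the natural identification of the groups $P/P^{++}$, so it sends $\pi(\varphi,\chi)$ to $\pi^\sharp(\varphi,\chi)$.

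**(1)** Let $\tau$ correspond to a summand in Theorem A, and let $\delta$ be the associated square-integrable representation. Repeat the last part of the proof of Proposition 4.3. Use $I_1$-fixed vectors in place of $e_{\mathfrak s}\delta$, and the bijection of double cosets in place of $\iota$.

Jacquet's lemma and Casselman's formula show that the square-integrable representation $\delta^\sharp$ has $\tau^\sharp|\det|\otimes\pi^\sharp$ in its Jacquet module. Thus $\tau^\sharp\in\mathcal R(\pi^\sharp)$.

By Mœglin's criterion [M], reducibility at $s=1$ implies that the parameter of $\tau^\sharp$, with trivial $\mathrm{SL}_2$, occurs in Arthur's parameter of $\pi^\sharp$. These constituents are distinct and have total dimension $2n+1$, so they exhaust the parameter. Preservation of depth gives their Swan conductors.

**(2)** By (1), the centralizer of the parameter in $\mathrm{SO}_{2n+1}(\mathbb C)$ is $(\mathbb Z/2)^{|S|}$. So the packet has $2^{|S|}$ members [Ar, Theorem 1.5.1].

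By Lemma 2.1(4), the geometric stabilizer of $\varphi$ is the permutation module over $\mathbb F_2$ on the nonzero roots of $f$. By Lang's theorem and Shapiro's lemma, the geometric orbit of $\varphi$ contains exactly $2^{|S|}$ rational classes $\varphi'$.

All these classes have the same $f$. Their characters $\omega$ agree over $\bar k$ and are trivial at $\infty$, so they are equal. Identify the stabilizers by their bases $(r_a)$. Then, by (1), the inequivalent representations $\pi^\sharp(\varphi',\chi)$ all have the same parameter. They therefore fill the packet.

**(3)** The Langlands correspondence for $\mathrm{GL}_N$, in bounded rank and depth, commutes with the Hecke algebra isomorphism and Deligne's isomorphism for sufficiently close fields [Ga, §7]. A field $F^\sharp$ of absolute ramification index $e$ is $e$-close to $k((\varpi))$. So (3) follows from (1). ∎

## References

[AK] M. Adrian, E. Kaplan, *The Langlands parameter of a simple supercuspidal representation: symplectic groups*, Ramanujan J. 50 (2019).

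[Ar] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61, 2013.

[BHK] C. Bushnell, G. Henniart, P. Kutzko, *Local Rankin–Selberg convolutions for $\mathrm{GL}_n$: explicit conductor formula*, J. Amer. Math. Soc. 11 (1998).

[BHS] C. Blondel, G. Henniart, S. Stevens, *Reducibility points and characteristic $p$ local fields I*, arXiv:2406.15767.

[BK] C. Bushnell, P. Kutzko, *The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups*, Ann. of Math. Studies 129, 1993.

[Ca] W. Casselman, *Introduction to the theory of admissible representations of $p$-adic reductive groups*, notes, 1995.

[CF] S. Cotner, T. Feng, *Local Langlands functoriality for Yu's supercuspidals I, II*, arXiv:2609.16381, 2609.16387.

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[FG] Y. Fu, M. Gu, *Euler characteristics of the generalized Kloosterman sheaves for symplectic and orthogonal groups*, arXiv:2407.19700.

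[FR] J. Fintzen, B. Romano, *Stable vectors in Moy–Prasad filtrations*, Compos. Math. 153 (2017).

[Ga] R. Ganapathy, *The local Langlands correspondence for $\mathrm{GSp}_4$ over local function fields*, Amer. J. Math. 137 (2015).

[GaL] W. T. Gan, L. Lomelí, *Globalization of supercuspidal representations over function fields and applications*, J. Eur. Math. Soc. 20 (2018).

[Gao] Y. Gao, *Local monodromy of Kloosterman sheaves, $L$-functions and orthogonal simple wild parameters*, arXiv:2612.05385.

[GeL] A. Genestier, V. Lafforgue, *Chtoucas restreints pour les groupes réductifs et paramétrisation de Langlands locale*, arXiv:1709.00978.

[HNY] J. Heinloth, B. C. Ngô, Z. Yun, *Kloosterman sheaves for reductive groups*, Ann. of Math. 177 (2013).

[HO] G. Henniart, M. Oi, *Simple supercuspidal $L$-packets of symplectic groups over dyadic fields*, arXiv:2207.12985.

[K] T. Kaletha, *Epipelagic $L$-packets and rectifying characters*, Invent. Math. 202 (2015).

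[Laf] V. Lafforgue, *Chtoucas pour les groupes réductifs et paramétrisation de Langlands globale*, J. Amer. Math. Soc. 31 (2018).

[Lau] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[M] C. Mœglin, *Paquets stables des séries discrètes accessibles par endoscopie tordue; leur paramètre de Langlands*, Contemp. Math. 614 (2014).

[MS] R. Meyer, M. Solleveld, *Resolutions for representations of reductive $p$-adic groups via their buildings*, J. reine angew. Math. 647 (2010).

[O] M. Oi, *Simple supercuspidal $L$-packets of quasi-split classical groups*, arXiv:1805.01400.

[RY] M. Reeder, J.-K. Yu, *Epipelagic representations and invariant theory*, J. Amer. Math. Soc. 27 (2014).

[Si] A. Silberger, *Special representations of reductive $p$-adic groups are not integrable*, Ann. of Math. 111 (1980).

[T] G. K.-F. Tam, *Endoscopic liftings and parameters of epipelagic representations for classical groups*, arXiv:2609.28189.

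[XY] D. Xu, L. Yi, *Frobenius structure on rigid connections and arithmetic applications*, arXiv:2603.09252.

[XZ] D. Xu, X. Zhu, *Bessel $F$-isocrystals for reductive groups*, Invent. Math. 227 (2022).

[Y] Z. Yun, *Epipelagic representations and rigid local systems*, Selecta Math. 22 (2016).
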